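\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\bw}{\mathbf w}
\newcommand{\lex}{\mathrm{lex}}

\title{Standard Monomial Bases and Canonical Bases\\ for Symmetrizable Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sintro}

Let $\g$ be a symmetrizable Kac--Moody algebra and $\lambda$ a dominant
integral weight. The graded dual of the irreducible module $V(\lambda)$ has
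two well known bases indexed by the same crystal. One is dual to the canonical
basis \cite{K1,Lu}. The other consists of Littelmann's path vectors or, once
$\lambda$ is written as a sum of dominant weights, of the standard monomials
in path vectors \cite{Li3}. Littelmann conjectured that the matrix relating
the two is triangular \cite[page~552]{Li3}. Raghavan and Sankaran \cite{RS2}
proved this in type $A$, and R\"ohrich \cite{Ro} has recently proved it in the
classical types and in type $G_2$. Both papers work with the path model given
by Young tableaux. We prove the conjecture in full: for every $\g$, every
$\lambda$, and every decomposition of $\lambda$, the trivial one included.

Here is a fuller account of the results. The matrix is unipotent, and it is
triangular for a partial order with fewer relations than the usual
lexicographic one. A non-zero entry forces one of the two paths to stay above
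the other at all times, and their directions to be comparable in the Bruhat
order whenever they meet (Theorem~\ref{tpath}). Next, the theorem of
\cite{RS2} about $U_q^-(\g)$ holds for every $\g$, and with this order: there
is a dual standard monomial basis, and its transition matrix to the canonical
basis is unipotent triangular with off-diagonal entries in $q\Z[q]$
(Theorem~\ref{talg}). Lastly, the monomials in divided powers attached to
standard tableaux are unipotent triangular with respect to the canonical
basis, over $\Z[q,q^{-1}]$ and for the lexicographic order
(Corollary~\ref{cmon}).

The two theorems are proved in \S\ref{stheorem}. They rest on
Proposition~\ref{pkey}, which reads off from a path the position of its
canonical basis element in certain filtrations built from Demazure modules.
Path vectors are defined through the quantum Frobenius splitting, which does
not respect the canonical basis but does respect these filtrations. Tableaux
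and their orders are introduced in \S\ref{stab}, and the lemma of
\S\ref{scomb} turns information about the filtrations into a comparison of
paths. Monomials are treated in \S\ref{smon}. In \S\ref{sexample} we
illustrate the results for affine $sl_2$.

Throughout, the simple roots $\alpha_1,\dots,\alpha_\ell$ are linearly
independent, and so are the simple coroots $h_i$. We write $\varpi_i$ for the
fundamental weights, $W$ for the Weyl group, and $Q_+$ for
$\sum\Z_{\ge0}\alpha_i$. For weights, $\beta\le\gamma$ means that
$\gamma-\beta\in\sum\Q_{\ge0}\alpha_i$. The quantized enveloping algebra $U$
over $\Q(q)$ has the coproduct
\[
\Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\qquad
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i .
\]
We put $\A=\Z[q,q^{-1}]$ and mark integral forms by a subscript $\A$. The
canonical bases of $U^\pm$ are $\mathbf B^\pm$. From now on $V(\lambda)$ and
$V(-\lambda)$ are the irreducible $U$-modules of highest weight $\lambda$ and
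of lowest weight $-\lambda$. Their crystals are $B(\pm\lambda)$, their
canonical bases $\{G(b)\}$, and the dual bases $\{G^*(b)\}$. For an extremal
weight $\kappa$, the crystal element of weight $\kappa$ is $u_\kappa$, and
$v_\kappa:=G(u_\kappa)$.

Some comments on the literature:
\begin{itemize}
\item
The closest earlier work is \cite{Ro}. Besides settling the cases mentioned
above, it reduces the general conjecture to a conjectural formula for the
action of $F_i^{(n)}$ on the canonical basis. Proposition~\ref{pmon} is a
formula of this kind.
\item
In finite type, Caldero and Littelmann \cite{CL} showed that a standard
monomial is dual canonical, up to a root of unity, when its defining chain
comes from a single reduced word. In type $A$, Brundan \cite{Br} expressed the
transition matrices through Kazhdan--Lusztig polynomials. That the Frobenius
splitting does not respect the canonical basis was shown by Baumann \cite{Ba}.
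\item
The procedure attaching monomials to tableaux comes from \cite{Li3,RS1}.
Lexicographic orders read from either end of a path appear in the
straightening relations of \cite{LLM}. The idea of patching dual standard
monomial bases into a basis of $U^-$ is from \cite{RS2}.
\item
Our main tools are Lusztig's canonical basis of $V(\mu)\otimes V(-\nu)$
\cite{Lu}, Kashiwara's theorem on extremal weight modules \cite{K3}, and the
stretching of paths and crystals \cite{Li1,K4}. The results that we quote are
stated as (P1)--(P3) in \S\ref{stab}, (C1)--(C5) in \S\ref{sfilt}, and (F) in
\S\ref{stheorem}.
\end{itemize}

\section{Paths and Tableaux}\label{stab}

We write $\unlhd$ for the Bruhat order, both on $W$ and on the orbit
$W\lambda\cong W/W_\lambda$ of a dominant weight; the least element of the
orbit is $\lambda$. The maps $x\mapsto\min(x,s_ix)$ and $x\mapsto\max(x,s_ix)$
preserve this order.

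A {\em shape} is a sequence $(\lambda_1,\dots,\lambda_m)$ of dominant integral
weights. Its sum is denoted $\lambda$. A {\em path} of this shape is a
continuous piecewise linear map $\eta$ on $[0,m]$, with rational break points
and $\eta(0)=0$, whose derivative $\dot\eta$ takes values in $W\lambda_j$ on
$(j-1,j)$. All times $t$ below are rational. We denote by $\Lambda$ the path
with $\dot\Lambda=\lambda_j$ on $(j-1,j)$.

A {\em defining chain} for $\eta$ is a weakly decreasing step function
$\bw:[0,m]\to W$, with rational jumps, such that
$\dot\eta(s)=\bw(s)\dot\Lambda(s)$ for all but finitely many $s$. A {\em cut}
of $\eta$ is a pair $(t,w)\in[0,m]\times W$ such that, for some defining
chain,
\[
\bw(s)\unrhd w\quad\text{for }s<t,\qquad \bw(s)\unlhd w\quad\text{for }s>t .
\]
For instance, $(t,\bw(t+))$ and $(t,\bw(t-))$ are cuts.

A {\em tableau} is a concatenation $\eta=\eta_1*\dots*\eta_m$, where $\eta_j$
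is a Lakshmibai--Seshadri (LS) path of shape $\lambda_j$. The $\eta_j$ are its
{\em columns}. A tableau is {\em standard} if it has a defining chain. We need
the following facts.
\begin{itemize}
\item[(P1)]
The LS paths of shape $\lambda_j$, with the root operators, form the crystal
$B(\lambda_j)$. The straight path in direction $\kappa$ is $u_\kappa$, and the
tableaux form the crystal $B(\lambda_1)\otimes\dots\otimes B(\lambda_m)$
\cite{Li1,Jo,K4}.
\item[(P2)]
The standard tableaux form the connected component of $\Lambda$
(\cite{Li2}, \cite[Appendix~A]{KRV}). We identify them with the elements of
$B(\lambda)$.
\item[(P3)]
For an integer $N\ge1$ there is an injection $b\mapsto Nb$ of $B(\pm\lambda)$
into $B(\pm N\lambda)$ that multiplies $\wt$, $\varepsilon_i$, $\varphi_i$ by
$N$ and transforms $\te_i,\tf_i$ into $\te_i^N,\tf_i^N$. The map
$N(b_1\otimes b_2):=Nb_1\otimes Nb_2$ has the same properties. On standard
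tableaux the injection is given by $(N\eta)(s):=N\eta(s/N)$, in the shape that
has each $\lambda_j$ repeated $N$ times \cite{Li1,K4}.
\end{itemize}
The last formula makes sense for any path $\eta$. If $N$ is sufficiently
divisible, $N\eta$ is a tableau all of whose columns are straight.

Let $\eta$ and $\pi$ be paths of the same shape. Write $\eta<_\lex\pi$ if, for
some $t$, they agree on $[0,t]$ and $\dot\eta(t+)\lhd\dot\pi(t+)$. Write
$\eta\preceq\pi$ if
\begin{enumerate}
\item[(i)] $\eta(t)\ge\pi(t)$ for all $t$, with equality for $t=m$;
\item[(ii)] whenever $\eta(t)=\pi(t)$, we have
$\dot\eta(t+)\unlhd\dot\pi(t+)$ (if $t<m$) and
$\dot\eta(t-)\unrhd\dot\pi(t-)$ (if $t>0$).
\end{enumerate}
This is a partial order, because a path that lies between two others meets
them wherever they meet each other. Clearly $\eta\prec\pi$ implies
$\eta<_\lex\pi$. For tableaux, if $\eta_j\preceq\pi_j$ for all $j$, then
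$\eta\preceq\pi$.

We next describe the step by which monomials will be attached to tableaux. Let
$\pi$ be a standard tableau and $i$ an index. Let $[0,a]$ be the largest
initial interval on which $t\mapsto\langle\pi(t),h_i\rangle$ is weakly
decreasing. Put
\begin{equation}\label{erefl}
n:=-\langle\pi(a),h_i\rangle,\qquad
\pi'(t):=\begin{cases}s_i\pi(t)&\text{for }t\le a,\\
\pi(t)+n\alpha_i&\text{for }t\ge a.\end{cases}
\end{equation}

\begin{remark}\label{rrefl}
(1) The path $\pi'$ has a defining chain, and $\pi$ and $\pi'$ have a common
cut of the form $(a,w)$.

(2) If $\pi\ne\Lambda$, then $n>0$ for some $i$.
\end{remark}

\begin{proof}
Let $\bw$ be a defining chain for $\pi$. Put $w=\bw(a+)$ if $a<m$, and $w=1$
if $a=m$. Then $w\lhd s_iw$; in the first case this is because
$\langle\dot\pi(a+),h_i\rangle>0$. Replace $\bw(s)$ by
$\min(\bw(s),s_i\bw(s))$ for $s<a$. The new values are weakly decreasing and
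are $\unrhd w$. They carry $\dot\Lambda(s)$ to $s_i\dot\pi(s)$, since
$\langle\dot\pi(s),h_i\rangle\le0$. This proves (1).

For (2), choose $\bw$ with $\bw(0+)$ of least length. Then $\bw(0+)\ne1$, and
we take $i$ with $s_i\bw(0+)\lhd\bw(0+)$. Now $a>0$, and the chain just built
for $\pi'$ begins with a shorter element. So $\pi'\ne\pi$, which means that
$n>0$.
\end{proof}

\section{A Combinatorial Lemma}\label{scomb}

Every relation $\eta\preceq\pi$ that we prove will come from the lemma of this
section. Fix a shape, and let $w\in W$. A {\em $w$-gauge} is a function
$\delta$ on $\bigcup_jW\lambda_j$, with values in $\sum\Q\alpha_i$, such that
for $\kappa\in W\lambda_j$:
\begin{itemize}
\item $\delta(\kappa)\ge0$, with equality only if $\kappa\unlhd w\lambda_j$;
\item $\delta(\kappa)\ge w\lambda_j-\kappa$, with equality only if
$\kappa\unrhd w\lambda_j$.
\end{itemize}
For a path $\eta$, put $\delta[\eta]:=\int_0^m\delta(\dot\eta(s))\,ds$.

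\begin{lemma}\label{lcomb}
Let $\eta$ be a path.
\begin{enumerate}
\item[(A)] For every $w$-gauge $\delta$ and every $t$,
\[
\delta[\eta]\ \ge\ w\Lambda(t)-\eta(t)+\int_t^m\delta(\dot\eta(s))\,ds .
\]
\item[(B)] Let $\pi$ be a standard tableau with $\pi(m)=\eta(m)$. Suppose that
for every cut $(t,w)$ of $\pi$ there is a $w$-gauge $\delta$ with
$\delta[\eta]\le w\Lambda(t)-\pi(t)$. Then $\eta\preceq\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eint}
\delta[\eta]-\bigl(w\Lambda(t)-\eta(t)\bigr)
=\int_0^t\bigl(\delta(\dot\eta)-w\dot\Lambda+\dot\eta\bigr)\,ds
+\int_t^m\delta(\dot\eta)\,ds ,
\end{equation}
and both integrands are $\ge0$. This gives (A).

For (B), let $(t,w)$ be a cut of $\pi$; there is one for each $t$. By
hypothesis the left side of (\ref{eint}) is at most $\eta(t)-\pi(t)$. Hence
$\eta(t)\ge\pi(t)$. If equality holds, both integrands vanish, so that
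$\dot\eta(t+)\unlhd w\dot\Lambda(t+)$ and
$\dot\eta(t-)\unrhd w\dot\Lambda(t-)$. Let $\bw$ be a defining chain for
$\pi$. Taking $w=\bw(t+)$ in the first inequality and $w=\bw(t-)$ in the
second, we get condition (ii).
\end{proof}

\section{Filtrations}\label{sfilt}

The aim of this section is Proposition~\ref{pkey}. We begin with the facts
about canonical bases that we use. Call a linear map {\em based} if it sends
each canonical basis element to a canonical basis element or to $0$, and no
two of them to the same non-zero element.
\begin{itemize}
\item[(C1)]
Let $M$ be $U^-$ or $V(\lambda)$. Then $F_i^kM$ is spanned by the $G(b)$ with
$\varepsilon_i(b)\ge k$. If $\varepsilon_i(b)=0$, then
$F_i^{(k)}G(b)\equiv G(\tf_i^kb)$ modulo $F_i^{k+1}M$. The maps
$x\mapsto xv_\lambda$ on $U^-$ and $y\mapsto yv_{-\lambda}$ on $U^+$ are
based. The resulting inclusion $B(\lambda)\subset B(\infty)\cong\mathbf B^-$
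preserves $\varepsilon_i$ and commutes with $\te_i$
(\cite{K1}, \cite[Chapter~14]{Lu}).
\item[(C2)]
For $\kappa,\sigma\in W\lambda$, the conditions $\kappa\unlhd\sigma$,
$v_\kappa\in U^+v_\sigma$, and $v_\sigma\in U^-v_\kappa$ are equivalent. If
$s_i\sigma\unlhd\sigma$, then $U^+v_\sigma$ is stable under $F_i$ (see
\cite{K2}).
\item[(C3)]
Embed $V(\lambda)$ in $V(\lambda_1)\otimes\dots\otimes V(\lambda_m)$ by
$v_\lambda\mapsto v_{\lambda_1}\otimes\dots\otimes v_{\lambda_m}$. Then
$v_{w\lambda}=v_{w\lambda_1}\otimes\dots\otimes v_{w\lambda_m}$. For
$b=b_1\otimes\dots\otimes b_m\in B(\lambda)$, the difference
$G(b)-G(b_1)\otimes\dots\otimes G(b_m)$ is a $q\Z[q]$-linear combination of
tensor products of canonical basis elements \cite{K1}.
\item[(C4)]
Let $\Theta\in1+\prod_{\gamma>0}U^+_\gamma\otimes U^-_{-\gamma}$ be the
quasi-$R$-matrix, and $\Psi(v\otimes v'):=\Theta(\bar v\otimes\bar v')$, so
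that $\Psi(uz)=\bar u\,\Psi(z)$ for $u\in U$. For dominant $\mu$ and $\nu$,
the module $V(\mu)\otimes V(-\nu)$ has a canonical basis
$\{b_1\diamond b_2\}$. The element $b_1\diamond b_2$ is fixed by $\Psi$, and
differs from $G(b_1)\otimes G(b_2)$ by a $q\Z[q]$-linear combination of the
$G(c_1)\otimes G(c_2)$ \cite[4.1.2, 24.3]{Lu}.
\item[(C5)]
If $\mu-\nu=w\lambda$, there is a $U$-linear map
$\phi:V(\mu)\otimes V(-\nu)\to V(\lambda)$ with
$\phi(v_\mu\otimes v_{-\nu})=v_{w\lambda}$, and it is based.
\end{itemize}
Statement (C5) combines two theorems. Both modules are quotients of the piece
$\dot U1_{w\lambda}$ of the modified algebra. The first quotient map is based
by \cite[25.2.1]{Lu}. The second is based by \cite[Proposition~8.2.2]{K3},
which identifies $V(\lambda)$, together with its canonical basis, with the
extremal weight module of weight $w\lambda$. The second map factors through
the first; see also \cite[\S2]{K5}.

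Reducing $\phi$ modulo $q$, we get an embedding
\[
\psi:B(\lambda)\longrightarrow B(\mu)\otimes B(-\nu),\qquad
\psi(u_{w\lambda})=u_\mu\otimes u_{-\nu},
\]
that commutes with all $\te_i$ and $\tf_i$. We have
$\phi(b_1\diamond b_2)=G(b)$ if $b_1\otimes b_2=\psi(b)$, and
$\phi(b_1\diamond b_2)=0$ if $b_1\otimes b_2$ is not in the image of $\psi$.

We also need a familiar triangularity. Let $z$ be either $b_1\diamond b_2$ or,
in the case $m=2$ of (C3), the element $G(b_1\otimes b_2)$. Then
\begin{equation}\label{etri}
z\in G(b_1)\otimes G(b_2)+\sum_{\wt c_1>\wt b_1}q\Z[q]\;G(c_1)\otimes G(c_2).
\end{equation}
Indeed, $z$ is fixed by $\Psi$ in both cases. If $\wt c_1$ is minimal among
the terms occurring in $z$, the form of $\Theta$ shows that the coefficient of
$G(c_1)\otimes G(c_2)$ is bar-invariant. As it lies in $\Z[q]$, it is a
non-zero constant, and so $(c_1,c_2)=(b_1,b_2)$.

For $w\in W$ and $\beta\in Q_+$, define
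\[
M_w^\beta(\lambda):=\sum_{0\le\gamma\le\beta}
(U^-_\A)_{-\gamma}\,U^+_\A\,v_{w\lambda}.
\]
For $\beta=0$ this is the Demazure module. We write $M_w^{<\beta}$ for
$\sum_{\gamma<\beta}M_w^\gamma$. Choose dominant $\mu,\nu$ with
$\mu-\nu=w\lambda$. For $b\in B(\lambda)$ with $\psi(b)=b_1\otimes b_2$,
define $\beta_w(b)\in Q_+$, $x_b\in\mathbf B^-$, and $y_b\in\mathbf B^+$ by
\[
\beta_w(b):=\mu-\wt b_1,\qquad x_bv_\mu=G(b_1),\qquad y_bv_{-\nu}=G(b_2).
\]

\begin{proposition}\label{pfilt}
The $G(b)$ with $\beta_w(b)\le\beta$ form an $\A$-basis of
$M_w^\beta(\lambda)$. In particular, $\beta_w(b)$ does not depend on $\mu$ and
$\nu$. Moreover, if $\beta=\beta_w(b)$, then $G(b)\equiv x_by_bv_{w\lambda}$
modulo $M_w^{<\beta}(\lambda)$.
\end{proposition}

\begin{proof}
Put $T^\beta:=\bigoplus_{\gamma\le\beta}V_\A(\mu)_{\mu-\gamma}\otimes
V_\A(-\nu)$. For $x\in(U^-_\A)_{-\gamma}$ and $y\in U^+_\A$, the form of the
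coproduct gives
\begin{equation}\label{exy}
xy(v_\mu\otimes v_{-\nu})=x(v_\mu\otimes yv_{-\nu})\equiv
xv_\mu\otimes yv_{-\nu}\pmod{T^{<\gamma}}.
\end{equation}
By induction on $\beta$, it follows that
$T^\beta=\sum_{\gamma\le\beta}(U^-_\A)_{-\gamma}U^+_\A(v_\mu\otimes
v_{-\nu})$. Hence $\phi(T^\beta)=M_w^\beta(\lambda)$. By (\ref{etri}), the
$b_1\diamond b_2$ with $\mu-\wt b_1\le\beta$ form an $\A$-basis of $T^\beta$.
Applying $\phi$ gives the first assertion. The last follows in the same way
from (\ref{etri}) and (\ref{exy}).
\end{proof}

Let $B_w(\lambda)$ be the set of $b$ with $G(b)\in U^+v_{w\lambda}$, and
$B^w(\lambda)$ the set of $b$ with $G(b)\in U^-v_{w\lambda}$.

\begin{lemma}\label{lprop}
\begin{enumerate}
\item[(A)]
We have $\beta_w(b)\ge0$, with equality if and only if $b\in B_w(\lambda)$.
We have $\beta_w(b)\ge w\lambda-\wt b$, with equality if and only if
$b\in B^w(\lambda)$. The function $\delta_w(\kappa):=\beta_w(u_\kappa)$ is a
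$w$-gauge.
\item[(B)]
If $G(b_1)\otimes\dots\otimes G(b_m)$ occurs in an element of
$M_w^\beta(\lambda)\subset\bigotimes_jV(\lambda_j)$, then
$\sum_j\beta_w(b_j)\le\beta$.
\item[(C)]
Define $\psi$ on $B(N\lambda)$ by means of $N\mu$ and $N\nu$. Then
$\psi(Nb)=N\psi(b)$, and so $\beta_w(Nb)=N\beta_w(b)$. If
$c\in B(\mu)\otimes B(-\nu)$ and $Nc\in\psi(B(N\lambda))$, then
$c\in\psi(B(\lambda))$.
\item[(D)]
The maps $x\mapsto xv_{w\lambda}$ on $U^-$ and $y\mapsto yv_{w\lambda}$ on
$U^+$ are based.
\end{enumerate}
\end{lemma}

\begin{proof}
(A): The weights of $M_w^\beta(\lambda)$ are $\ge w\lambda-\beta$, and its
part of weight $w\lambda-\beta$ is $(U^-_\A)_{-\beta}v_{w\lambda}$. Together
with Proposition~\ref{pfilt}, this gives the first two statements. The third
follows from them by (C2).

(B): The coproduct takes $M_w^\beta(\lambda)$ into the sum of the
$\bigotimes_jM_w^{\gamma_j}(\lambda_j)$ with $\sum\gamma_j\le\beta$. Apply
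Proposition~\ref{pfilt} to each factor.

(C): The maps $b\mapsto\psi(Nb)$ and $b\mapsto N\psi(b)$ agree at
$u_{w\lambda}$, and both transform $\te_i,\tf_i$ into $\te_i^N,\tf_i^N$. They
are equal because $B(\lambda)$ is connected. Now let
$Nc\in\psi(B(N\lambda))$. Every element obtained from $c$ by operators $\te_i$
has the same property, and so has weight $\le\lambda$. We can therefore reach
an element $c_0$ killed by all $\te_i$. Then
$Nc_0=\psi(u_{N\lambda})=N\psi(u_\lambda)$. So $c_0=\psi(u_\lambda)$, and $c$
lies in the image of $\psi$.

(D): By (\ref{etri}), $b_1\diamond u_{-\nu}=G(b_1)\otimes v_{-\nu}$ and
$u_\mu\diamond b_2=v_\mu\otimes G(b_2)$. Also
$x(v_\mu\otimes v_{-\nu})=xv_\mu\otimes v_{-\nu}$ and
$y(v_\mu\otimes v_{-\nu})=v_\mu\otimes yv_{-\nu}$. Now use (C1) and (C5).
\end{proof}

Part (B) bounds $\beta_w$ from below on a tensor product. The next lemma gives
a case where the bound is attained.

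\begin{lemma}\label{lsplit}
Let $\lambda=\lambda'+\lambda''$, $b'\in B^w(\lambda')$, and
$b''\in B_w(\lambda'')$. Then $b:=b'\otimes b''$ lies in $B(\lambda)$, and
\[
\beta_w(b)=w\lambda'-\wt b',\qquad
x_bv_{w\lambda'}=G(b'),\qquad y_bv_{w\lambda''}=G(b'').
\]
\end{lemma}

\begin{proof}
Put $\beta:=w\lambda'-\wt b'$ and $f:=G^*(b')\otimes G^*(b'')$. Let
$x\in U^-_{-\gamma}$ with $\gamma\le\beta$, and let $y\in U^+$. The vector
$xy(v_{w\lambda'}\otimes v_{w\lambda''})$ is the sum of
$xv_{w\lambda'}\otimes yv_{w\lambda''}$ and of terms whose first factor has
weight $>w\lambda'-\gamma$. Therefore $f$ vanishes on $M_w^{<\beta}(\lambda)$,
and for $\gamma=\beta$ we have
\begin{equation}\label{ef}
f(xyv_{w\lambda})=G^*(b')(xv_{w\lambda'})\cdot G^*(b'')(yv_{w\lambda''}).
\end{equation}
By hypothesis the right side is non-zero for suitable $x$ and $y$. So, by
Proposition~\ref{pfilt}, there is $c=c'\otimes c''\in B(\lambda)$ with
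$\beta_w(c)\le\beta$ and $f(G(c))\ne0$. Since $G(c')\otimes G(c'')$ occurs in
$G(c)$, Lemma~\ref{lprop}~(A) and (B) give
\[
w\lambda'-\wt c'\ \le\ \beta_w(c')\ \le\ \beta_w(c)\ \le\ \beta
\ =\ w\lambda'-\wt b'.
\]
Thus $\wt c'\ge\wt b'$. But $f(G(c))\neq0$, so (\ref{etri}) says that either
$c=b$ or $\wt b'>\wt c'$. Hence $c=b$, and the displayed inequalities are
equalities.

Finally, $1=f(G(b))=f(x_by_bv_{w\lambda})$ by Proposition~\ref{pfilt}. The
last two assertions now follow from (\ref{ef}) and Lemma~\ref{lprop}~(D).
\end{proof}

\begin{corollary}\label{cchain}
Let $w_1\unrhd\dots\unrhd w_m$ and
$b=u_{w_1\lambda_1}\otimes\dots\otimes u_{w_m\lambda_m}$. Then
$b\in B^w(\lambda)$ if $w_m\unrhd w$, and $b\in B_w(\lambda)$ if
$w\unrhd w_1$.
\end{corollary}

\begin{proof}
By (C2) it is enough to show that $b\in B^{w_m}(\lambda)$ and
$b\in B_{w_1}(\lambda)$. We use induction on $m$. Write
$b=b'\otimes u_{w_m\lambda_m}$. Then $b'\in B^{w_m}(\lambda-\lambda_m)$, and
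the lemma gives $\beta_{w_m}(b)=w_m\lambda-\wt b$. Writing
$b=u_{w_1\lambda_1}\otimes b''$ instead, we get $\beta_{w_1}(b)=0$. Now apply
Lemma~\ref{lprop}~(A).
\end{proof}

\begin{proposition}\label{pkey}
Let $\pi$ be a standard tableau. Then
\begin{align}
\beta_w(\pi)&\ge\delta_w[\pi]&&\text{for every $w\in W$},\label{elower}\\
\beta_w(\pi)&=w\Lambda(t)-\pi(t)&&\text{for every cut $(t,w)$ of $\pi$}.
\label{ecut}
\end{align}
\end{proposition}

\begin{proof}
For $N$ sufficiently divisible,
$N\pi=u_{\kappa_1}\otimes\dots\otimes u_{\kappa_{Nm}}$, where $\kappa_k$ is
the value of $\dot\pi$ on $((k-1)/N,k/N)$. By (C3) and
Lemma~\ref{lprop}~(B) and (C),
\[
N\beta_w(\pi)=\beta_w(N\pi)\ge\sum_k\delta_w(\kappa_k)=N\delta_w[\pi].
\]
Now let $(t,w)$ be a cut. We may assume that $Nt$ is an integer. Write
$N\pi=b'\otimes b''$, where $b'$ consists of the first $Nt$ columns, and put
$\lambda':=N\cdot\Lambda(t)$. (An empty product is the element of $B(0)$.) By
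Corollary~\ref{cchain}, $b'\in B^w(\lambda')$ and
$b''\in B_w(N\lambda-\lambda')$. Lemma~\ref{lsplit} gives
\[
N\beta_w(\pi)=\beta_w(N\pi)=w\lambda'-\wt b'
=N\cdot\bigl(w\Lambda(t)-\pi(t)\bigr).\qedhere
\]
\end{proof}

\section{Monomial Bases}\label{smon}

In this section we compare the canonical basis with monomials in the divided
powers $F_i^{(n)}$. The result will also supply the diagonal entries in
Theorem~\ref{tpath}.

\begin{proposition}\label{pmon}
Let $\pi$ be a standard tableau, and let $i$, $a$, $n$, $\pi'$ be as in
{\rm(\ref{erefl})}.
\begin{enumerate}
\item[(1)] The number $n$ is an integer, $\pi'$ is a standard tableau, and the
coefficient of $G(\pi)$ in $F_i^{(n)}G(\pi')$ is $1$.
\item[(2)] Let $\eta$ and $\xi$ be standard tableaux such that
$\eta\le_\lex\pi'$ and $G(\xi)$ occurs in $F_i^{(n)}G(\eta)$. Then
$\xi<_\lex\pi$, unless $\eta=\pi'$ and $\xi=\pi$.
\end{enumerate}
\end{proposition}

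\begin{proof}
(1): Let $(a,w)$ be the common cut of Remark~\ref{rrefl}, and use this $w$ to
define $\psi$. Take $N$ sufficiently divisible, and put $k:=Nn$ and
$\lambda':=N\cdot\Lambda(a)$. Then $N\pi$ and $N\pi'$ are standard tableaux
with straight columns. Splitting them after $Na$ columns, we get from
Corollary~\ref{cchain}
\[
N\pi=b'\otimes b'',\qquad N\pi'=c'\otimes b'',\qquad
b',c'\in B^w(\lambda'),\quad b''\in B_w(N\lambda-\lambda').
\]
Along the path $c'$ the pairing with $h_i$ increases weakly from $0$ to $k$,
and $b'$ is the reflection of $c'$. So $\varepsilon_i(c')=0$ and
$b'=\tf_i^kc'$.

Put $x:=x_{N\pi}$ and $x':=x_{N\pi'}$. By Lemma~\ref{lsplit} and
Lemma~\ref{lprop}~(D),
\[
xv_{w\lambda'}=G(b'),\qquad x'v_{w\lambda'}=G(c'),\qquad y_{N\pi}=y_{N\pi'}.
\]
Since $G(c')\notin F_iV(\lambda')$, we have $x'\notin F_iU^-$, that is,
$\varepsilon_i(x')=0$. Let $x'':=\tf_i^kx'\in\mathbf B^-$. Using (C1) in $U^-$
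and then in $V(\lambda')$, we find
\[
x''v_{w\lambda'}\equiv F_i^{(k)}G(c')\equiv G(b')
\pmod{F_i^{k+1}V(\lambda')}.
\]
The left side is zero or a canonical basis element, and
$F_i^{k+1}V(\lambda')$ is spanned by canonical basis elements other than
$G(b')$. So $x''v_{w\lambda'}=G(b')$, and $x''=x$ by Lemma~\ref{lprop}~(D).
Thus $\varepsilon_i(x)=k$ and $x'=\te_i^kx$.

Write $\psi(\pi)=b_1\otimes b_2$, so that $\psi(N\pi)=Nb_1\otimes Nb_2$. By
(C1), what we have shown means that $\varepsilon_i(Nb_1)=k$ and
$\psi(N\pi')=\te_i^k(Nb_1)\otimes Nb_2$. Hence $n=\varepsilon_i(b_1)$ is an
integer, and $\psi(N\pi')=N(c_1\otimes b_2)$ with $c_1:=\te_i^nb_1$. By
Lemma~\ref{lprop}~(C), $c_1\otimes b_2=\psi(\pi'')$ for a standard tableau
$\pi''$, and $N\pi''=N\pi'$. So $\pi'=\pi''$ is a standard tableau.

Put $\beta:=\mu-\wt b_1$, and write $F_i^{(n)}G(c_1)=\sum_dr_d\,G(d)$. Since
$\varepsilon_i(c_1)=0$, we have $r_{b_1}=1$ by (C1). In the notation of the
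proof of Proposition~\ref{pfilt}, (\ref{etri}) gives
\[
F_i^{(n)}(c_1\diamond b_2)\equiv F_i^{(n)}G(c_1)\otimes G(b_2)
\equiv\sum_dr_d\;d\diamond b_2\pmod{T^{<\beta}}.
\]
Apply $\phi$. As $G(\pi)$ does not occur in $M_w^{<\beta}(\lambda)$, its
coefficient in $F_i^{(n)}G(\pi')$ is $r_{b_1}=1$.

(2): Let $t$ be the largest time such that $\eta=\pi'$ and $\xi=\pi$ on
$[0,t]$. We may assume that $t<m$. Put
\[
\kappa:=\dot\eta(t+),\qquad\sigma':=\dot\pi'(t+),\qquad
\tau:=\dot\xi(t+),\qquad\sigma:=\dot\pi(t+).
\]
Then $\kappa\unlhd\sigma'$, and the equalities $\kappa=\sigma'$ and
$\tau=\sigma$ do not both hold. We have to show that $\tau\lhd\sigma$.

Let $w$ now be the value at $t+$ of a defining chain for $\eta$. Then $(t,w)$
is a cut of $\eta$, and $w\dot\Lambda(t+)=\kappa$. Since
$F_i^{(n)}M_w^\beta\subset M_w^{\beta+n\alpha_i}$ for every $\beta$,
Proposition~\ref{pfilt} and (\ref{ecut}) give
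\[
\beta_w(\xi)\le\beta_w(\eta)+n\alpha_i=w\Lambda(t)-\pi'(t)+n\alpha_i .
\]
On the other hand, (\ref{elower}) and Lemma~\ref{lcomb}~(A) give
\[
\beta_w(\xi)\ge w\Lambda(t)-\pi(t)+\int_t^m\delta_w(\dot\xi)\,ds .
\]
Therefore
\begin{equation}\label{etail}
\int_t^m\delta_w(\dot\xi)\,ds\ \le\ \pi(t)-\pi'(t)+n\alpha_i .
\end{equation}

Case 1: $t\ge a$. The right side of (\ref{etail}) is $0$, so
$\delta_w(\tau)=0$. Thus $\tau\unlhd\kappa\unlhd\sigma'=\sigma$. If
$\tau=\sigma$, then also $\kappa=\sigma'$, which is excluded.

Case 2: $t<a$. Here $\sigma'=s_i\sigma\unlhd\sigma$. The right side of
(\ref{etail}) is a multiple of $\alpha_i$, and hence so is $\delta_w(\tau)$.
Put $\kappa^+:=\max(\kappa,s_i\kappa)$. By Proposition~\ref{pfilt} and (C2),
\[
v_\tau\in\sum_{k\ge0}F_i^kU^+v_\kappa\subset U^+v_{\kappa^+}.
\]
Thus $\tau\unlhd\kappa^+\unlhd\max(\sigma',s_i\sigma')=\sigma$. If
$\tau=\sigma$, then $\kappa^+=\sigma$, so $\kappa$ is $\sigma$ or $\sigma'$.
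Since $\kappa\unlhd\sigma'\unlhd\sigma$, this forces $\kappa=\sigma'$, which
is again excluded.
\end{proof}

We can now attach a monomial $F(\pi)\in U^-_\A$ to each standard tableau. Put
$F(\Lambda):=1$. If $\pi\ne\Lambda$, choose any $i$ for which $n>0$ in
(\ref{erefl}), and put $F(\pi):=F_i^{(n)}F(\pi')$. The recursion ends, because
the weight goes up at each step.

\begin{corollary}\label{cmon}
For every shape, every standard tableau $\pi$, and every choice of indices in
the definition of $F(\pi)$,
\[
F(\pi)v_\lambda\in G(\pi)+\sum_{\eta<_\lex\pi}\A\,G(\eta).
\]
In particular, the $F(\pi)v_\lambda$ form an $\A$-basis of $V_\A(\lambda)$.
\end{corollary}

\begin{proof}
By induction the statement holds for $\pi'$. Apply $F_i^{(n)}$ and use the
proposition.
\end{proof}

\section{The Theorems}\label{stheorem}

We first treat generic $q$. For a tableau $\eta$, let $P_\eta$ be the
restriction to $V(\lambda)$ of the linear form
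$G^*(\eta_1)\otimes\dots\otimes G^*(\eta_m)$. If $\eta$ is standard, we call
$P_\eta$ a {\em quantum standard monomial}.

\begin{proposition}\label{pq}
Let $\eta$ be a tableau and $\pi$ a standard tableau of the same shape. Then
$P_\pi(G(\pi))=1$. For $\eta\ne\pi$, the value $P_\eta(G(\pi))$ lies in
$q\Z[q]$, and it is zero unless $\eta\prec\pi$. In particular, the quantum
standard monomials form a basis of the graded dual of $V_\A(\lambda)$.
\end{proposition}

\begin{proof}
Suppose that $P_\eta(G(\pi))\ne0$. Then $\eta(m)=\pi(m)$. Let $(t,w)$ be a cut
of $\pi$. Using (\ref{elower}) for each column, then Lemma~\ref{lprop}~(B),
and then (\ref{ecut}), we get
\[
\delta_w[\eta]=\sum_j\delta_w[\eta_j]\le\sum_j\beta_w(\eta_j)
\le\beta_w(\pi)=w\Lambda(t)-\pi(t).
\]
So $\eta\preceq\pi$ by Lemma~\ref{lcomb}~(B). The values for $\eta\ne\pi$ lie
in $q\Z[q]$ by (C3). The equality $P_\pi(G(\pi))=1$ follows from (\ref{etri})
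by splitting off the first column and using induction on $m$.
\end{proof}

We next pass from modules to the algebra $U^-$. Fix
$\gamma=\sum k_i\alpha_i\in Q_+$. Take the shape that consists of $\varpi_1$
repeated $m_1$ times, then $\varpi_2$ repeated $m_2$ times, and so on, where
$m_i\ge2k_i$ for all $i$. The map $x\mapsto xv_\lambda$ identifies
$U^-_{-\gamma}$ with $V(\lambda)_{\lambda-\gamma}$, and it matches their
canonical bases. So each $b\in B(\infty)$ of weight $-\gamma$ has a standard
tableau $\pi(b)$, and $P_{\pi(b)}$ becomes a linear form on $U^-_{-\gamma}$.

\begin{proposition}\label{ppatch}
This linear form does not depend on $m_1,\dots,m_\ell$.
\end{proposition}

\begin{proof}
It is enough to see what happens when one $m_j$ is raised by $1$. Write
$b=\tf_{i_1}\cdots\tf_{i_r}1$. In either shape, $\pi(b)$ is obtained by
applying the same operators to $\Lambda$. At each stage, write the tableau of
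the old shape as $c\otimes d$, where $c$ consists of the first
$m_1+\dots+m_j$ columns. We claim that the tableau of the new shape is
$c\otimes u_{\varpi_j}\otimes d$, and that $\tf_j$ has never acted on $d$.

An operator $\tf_i$ with $i\ne j$ preserves the claim, since
$\varepsilon_i(u_{\varpi_j})=\varphi_i(u_{\varpi_j})=0$. Suppose that the next
operator is $\tf_j$. Then
$\varepsilon_j(d)=\varepsilon_j(u_{\varpi_j}\otimes d)=0$ for reasons of
weight, while
\[
\varphi_j(c)\ge\langle\wt c,h_j\rangle\ge m_j-2(k_j-1)>0 .
\]
So $\tf_j$ acts on $c$ in both shapes. This proves the claim.

Now let $x$ be a monomial in the $F_i$, and expand $xv_\lambda$ by the
coproduct. In the terms that contribute to $P_{\pi(b)}$ for the new shape, no
$F_i$ acts on the inserted factor $v_{\varpi_j}$, and no $F_j$ acts to the
right of it. The inserted factor is thus acted upon only by operators $K_i$
with $i\ne j$, which fix it. The value is therefore the same as for the old
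shape.
\end{proof}

Let $\{\mathfrak s(b)\}$ be the basis of $U^-$ that is dual, in each weight
space, to these linear forms. We call it the {\em dual standard monomial
basis}. For $\g=sl_n$, the canonical basis of $V(\varpi_j)$ consists of the
usual wedge products, so this is the basis constructed in \cite{RS2}.

\begin{theorem}\label{talg}
For every symmetrizable Kac--Moody algebra and every $b\in B(\infty)$,
\[
G(b)\in\mathfrak s(b)+\sum_{\pi(b')\prec\pi(b)}q\Z[q]\;\mathfrak s(b').
\]
In particular, the $\mathfrak s(b)$ form a basis of the $\Z[q]$-span of
$\mathbf B^-$, and $\mathfrak s(b)$ reduces to $b$ modulo $q$.
\end{theorem}

\begin{proof}
The coefficient of $\mathfrak s(b')$ in $G(b)$ is $P_{\pi(b')}(G(\pi(b)))$.
Apply Proposition~\ref{pq}.
\end{proof}

We come to Littelmann's basis, and first recall its definition (\cite{Li3};
see also \cite[\S\S3--4]{CL}). Let $d_i$ be the least positive integers for
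which the matrix $(d_i\langle\alpha_j,h_i\rangle)$ is symmetric, and let $d$
be their least common multiple. Let ${}^t\g$ be the Kac--Moody algebra with
simple roots $\alpha_i/d_i$ and simple coroots $d_ih_i$. Its Cartan matrix is
the transpose of that of $\g$. It has the same Weyl group as $\g$, and the
same orders $\le$ and $\unlhd$. A dominant integral weight for $\g$ is also
one for ${}^t\g$. Everything proved so far applies to ${}^t\g$, whose objects
we mark by a left superscript $t$.

Let $R\subset\mathbb C$ be the ring generated by all roots of unity. Let
$V_1(\lambda)$ be the specialization of $V_\A(\lambda)$ at $q=1\in R$. Let $N$
be an even positive integer and $\zeta$ a primitive root of unity of order
$2dN$. Let ${}^tV_\zeta(N\lambda)$ be the specialization of
${}^tV_\A(N\lambda)$ at $q=\zeta\in R$. The contraction theorem of \cite{Li3}
gives the following.
\begin{itemize}
\item[(F)]
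There is an $R$-linear map $\iota:V_1(\lambda)\to{}^tV_\zeta(N\lambda)$ with
$\iota(v_\lambda)=v_{N\lambda}$ such that, for all $i$ and $k$,
\[
\iota\circ F_i^{(k)}={}^tF_i^{(kNd_i)}\circ\iota,\qquad
\iota\circ E_i^{(k)}={}^tE_i^{(kNd_i)}\circ\iota .
\]
\end{itemize}
Note that $\iota$ multiplies weights by $N$.

Let $\eta$ be an LS path of shape $\lambda$. Choose $N$ such that the columns
of $N\eta$ are straight. Then $N\eta$ is also a standard tableau of shape
$(\lambda,\dots,\lambda)$ for ${}^t\g$, and ${}^tP_{N\eta}$ is a product of
$N$ extremal weight vectors. The {\em path vector} of $\eta$ is the linear
form
\[
p_\eta:={}^tP_{N\eta}\circ\iota
\]
on $V_1(\lambda)$. We allow any admissible choice of $N$ and $\zeta$ for each
$\eta$. For a standard tableau $\eta$ of arbitrary shape, the {\em standard
monomial} $p_\eta=p_{\eta_1}\cdots p_{\eta_m}$ is the restriction to
$V_1(\lambda)$ of $p_{\eta_1}\otimes\dots\otimes p_{\eta_m}$.

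(If one reverses the order of the $N$ factors, or uses another of the usual
coproducts, then a path vector changes at most by the substitution
$\zeta\mapsto\zeta^{-1}$ and by multiplication with a power of $\zeta$. The
diagonal entries below then become roots of unity.)

\begin{theorem}\label{tpath}
Let $\g$ be a symmetrizable Kac--Moody algebra, and let $\eta$ be a standard
tableau of any shape. Then, in the graded dual of $V_1(\lambda)$,
\[
p_\eta\in G^*(\eta)+\sum_{\pi\succ\eta}R\;G^*(\pi),
\]
the sum being over standard tableaux $\pi$ of the same shape. In particular,
the transition matrix between the path vectors and the dual canonical basis is
unipotent triangular for the lexicographic order on LS paths.
\end{theorem}

\begin{proof}
Assume first that $m=1$. Suppose that $p_\eta(G(\pi))\ne0$; then
$\eta(1)=\pi(1)$. Let $(t,w)$ be a cut of $\pi$, and put
$\beta:=w\Lambda(t)-\pi(t)$. By Propositions~\ref{pfilt} and \ref{pkey},
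$G(\pi)$ is an $\A$-linear combination of vectors $xyv_{w\lambda}$. Here $y$
is a monomial in the $E_i^{(k)}$, and $x$ is a monomial in the $F_i^{(k)}$ of
weight $\ge-\beta$. The vector $\iota(v_{w\lambda})$ has the extremal weight
$Nw\lambda$, so it is a multiple of $v_{Nw\lambda}$. It now follows from (F)
that $\iota(G(\pi))$ lies in the specialization of
${}^tM_w^{N\beta}(N\lambda)$.

Write $N\eta=u_{\kappa_1}\otimes\dots\otimes u_{\kappa_N}$. By assumption,
$v_{\kappa_1}\otimes\dots\otimes v_{\kappa_N}$ occurs in $\iota(G(\pi))$, and
hence in some element of ${}^tM_w^{N\beta}(N\lambda)$. Lemma~\ref{lprop}~(B)
for ${}^t\g$ gives $\sum_k{}^t\delta_w(\kappa_k)\le N\beta$, that is,
\[
{}^t\delta_w[\eta]\le w\Lambda(t)-\pi(t).
\]
The notion of a $w$-gauge is the same for $\g$ and for ${}^t\g$. So
Lemma~\ref{lcomb}~(B) applies, and $\eta\preceq\pi$.

It remains to compute $p_\eta(G(\eta))$. We have just shown that $p_\eta$
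vanishes on $G(\xi)$ for $\xi<_\lex\eta$. So Corollary~\ref{cmon} gives
\[
p_\eta(G(\eta))=p_\eta(F(\eta)v_\lambda).
\]
If the step (\ref{erefl}) takes $\eta$ to $\eta'$ with exponent $n$, then for
${}^t\g$ it takes $N\eta$ to $N\eta'$ with exponent $nNd_i$. Using the same
indices for both algebras, we get from (F) that
$\iota(F(\eta)v_\lambda)={}^tF(N\eta)v_{N\lambda}$. By Corollary~\ref{cmon}
and Proposition~\ref{pq} for ${}^t\g$, the form ${}^tP_{N\eta}$ takes the
value $1$ on this vector. Thus $p_\eta(G(\eta))=1$, and the case $m=1$ is
proved.

Now let $m$ be arbitrary. Expand each $p_{\eta_j}$ by the case already
treated. We find that $p_\eta$ is the sum of $P_\eta$ and of an $R$-linear
combination of forms $P_\theta$, all taken at $q=1$, where the $\theta$ are
tableaux with $\theta\succ\eta$. By Proposition~\ref{pq}, $P_\eta$ is
$G^*(\eta)$ plus terms $G^*(\pi)$ with $\pi\succ\eta$. By the same
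proposition, $P_\theta$ involves only the $G^*(\pi)$ with $\pi\succeq\theta$,
whether or not $\theta$ is standard. The theorem follows.
\end{proof}

\section{An Example}\label{sexample}

We make the preceding notions explicit for $\g$ of type $A_1^{(1)}$. Index the
simple roots by the integers modulo $2$, and let $\lambda=r\varpi_0$ with
$r\ge1$. The orbit $W\lambda$ is a chain $\tau_0\lhd\tau_1\lhd\cdots$, where
\[
w_k:=s_{k-1}\cdots s_1s_0,\qquad
\tau_k:=w_k\lambda=\tau_{k-1}-rk\,\alpha_{k-1}.
\]
Consider a path of shape $(\lambda)$ with decreasing directions, and let $t_k$
be the time that it spends in the directions $\tau_j$ with $j\ge k$. It is an
LS path exactly when all the numbers $n_k:=rk\,t_k$ are integers. The LS paths
thus correspond to the finitely supported sequences of non-negative integers
with
\[
r\ge\frac{n_1}{1}\ge\frac{n_2}{2}\ge\frac{n_3}{3}\ge\cdots,
\]
and the path is $\pi(t)=t\lambda-\sum_k\min(rkt,n_k)\,\alpha_{k-1}$. The pair
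$(t_{k+1},w_k)$ is a cut, so (\ref{ecut}) reads
\[
\beta_{w_k}(\pi)=\sum_{j>k}n_j\,\alpha_{j-1}.
\]

The order $\preceq$ detects zeros that the lexicographic orders miss. Take
$r=3$, $\eta=(3,2,2,2)$, and $\pi=(2,3,2,1,1)$. Both paths end at
$\lambda-5\alpha_0-4\alpha_1$. Their initial directions are
$\tau_4\lhd\tau_5$, and their final directions are $\tau_1\rhd\tau_0$. So a
lexicographic comparison, from either end, allows $p_\eta(G(\pi))$ to be
non-zero. However, the coefficient of $\alpha_1$ in $\eta(1/3)-\pi(1/3)$ is
\[
-(2+2)+(2+1)=-1 .
\]
Hence $\eta\not\preceq\pi$, and $p_\eta(G(\pi))=0$ by Theorem~\ref{tpath}.

Non-zero entries off the diagonal do occur. Take the shape
$(\varpi_0,\varpi_0)$ and the weight $2\varpi_0-2\alpha_0-\alpha_1$. In
$V(\varpi_0)$ put
\[
z_0:=v_{\varpi_0},\qquad z_1:=F_0z_0,\qquad z_2:=F_1z_1,\qquad z_3:=F_0z_2 .
\]
These are the monomial vectors of the LS paths $\emptyset$, $(1)$, $(1,1)$,
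$(1,1,1)$ for $r=1$. Each of these paths is the only one of its weight, so the
$z_k$ are canonical basis elements by Corollary~\ref{cmon}. There are two
standard tableaux of the given weight, namely $\eta=(1,1)*(1)$ and
$\pi=(1,1,1)*\emptyset$. The coproduct gives
\begin{align*}
F_1F_0^{(2)}(z_0\otimes z_0)&=z_2\otimes z_1+q^2\,z_1\otimes z_2,\\
F_0F_1F_0(z_0\otimes z_0)&=z_3\otimes z_0+q\,z_2\otimes z_1
+q\,z_1\otimes z_2+q^2\,z_0\otimes z_3 .
\end{align*}
These two vectors are integral and bar-invariant, and they reduce to $\eta$
and $\pi$ modulo $q$. They are therefore $G(\eta)$ and $G(\pi)$. Reading off
the coefficients of $z_2\otimes z_1$ and $z_3\otimes z_0$, we obtain
\[
P_\eta=G^*(\eta)+q\,G^*(\pi),\qquad P_\pi=G^*(\pi).
\]

\end{document}
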